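\documentclass[11pt, oneside]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\x}{{\bf x}}
\newcommand{\e}{{\bf e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wel}{{\text{\sc sw}}}
\newcommand{\opt}{{\text{\sc opt}}}

\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{Two-Buyer Sequential Combinatorial Auctions\\ with and without Overbidding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Two buyers with monotone submodular valuations compete for $T$ items in a sequence of second-price auctions. When the items are identical, the price of anarchy is known to be $1-1/e$, whether or not the buyers may bid above their incremental values. We determine it for arbitrary items, where the two models turn out to be far apart. With overbidding, the price of anarchy is $\Theta(1/T)$. This holds for the equilibrium selected by backwards induction, and even for assignment valuations. With no-overbidding, the price of anarchy is exactly
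$$\frac{2}{3+\sqrt{13+16\sqrt2}}\ \simeq\ 0.223.$$
This guarantee applies to every Nash equilibrium, and it is tight for the one selected by backwards induction. A guarantee of $1/5$ survives under incomplete information, even when the valuations are correlated.
\end{abstract}

\section{Introduction}\label{sec:intro}

A sequential combinatorial auction sells $T$ possibly different items in a fixed order, with one single-item auction for each. With several submodular buyers its equilibria can be very inefficient~\cite{PST12,FLS13}. With two buyers and identical items they are approximately efficient. Ahunbay, Lucier and Vetta~\cite{ALV20} proved that the price of anarchy is then $1-1/e$ under {\em no-overbidding}, the assumption that no bid exceeds the bidder's incremental value. Ahunbay and Vetta~\cite{AV20} later obtained the same bound without that assumption.

Two basic questions remain. Are two-buyer auctions efficient because there are two buyers, or because the items are identical? And does no-overbidding matter for welfare? We answer both by finding the price of anarchy for two buyers with arbitrary monotone submodular valuations. There are three results.

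First, if overbidding is permitted then the price of anarchy is $\Theta(1/T)$ (Theorem~\ref{thm:over}). Our example uses {\em assignment valuations}, a subclass of gross substitutes. The inefficient outcome is the one selected by backwards induction, under every tie-breaking rule. So linear inefficiency needs neither a third buyer nor an unfavourable choice of equilibrium.

Second, with no-overbidding the price of anarchy is exactly $1/\rho\simeq 0.223$ (Theorems~\ref{thm:lower} and~\ref{thm:upper}), where
\begin{equation}\label{eq:rho}
\rho\ =\ \min_{0<\tau<1}\Big(\frac1\tau+\frac1{1-\tau}+1-\tau\Big)\ =\ \frac{3+\sqrt{13+16\sqrt2}}{2}\ \simeq\ 4.484.
\end{equation}
Thus, for distinct items, no-overbidding is what separates constant efficiency from vanishing efficiency. The guarantee comes from a randomised version of the greedy bidding strategy of~\cite{ALV20}. Tightness comes from a structural theorem: after repeating the auction and appending items of negligible value, backwards induction selects {\em any} prescribed allocation that is worth at least her greedy utility to each buyer (Theorem~\ref{thm:folk}).

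Third, the positive result does not need complete information. With no-overbidding, every Bayes--Nash equilibrium has at least $1/5$ of the expected optimal welfare, for any joint distribution of the valuations and for both first-price and second-price auctions (Theorem~\ref{thm:bayes}). We do not claim that this last constant is tight.

\subsection{Related Work}

Gale and Stegeman~\cite{GS01} introduced the two-buyer model with identical items. The bound $1-1/e$ was first claimed by Bae et al.~\cite{BBB08,BBB09}. Gaps in their arguments were found in~\cite{ALV20}, and complete proofs are in~\cite{ALV20,AV20}. The latter paper also shows that the price of anarchy is $1/T$ when valuations need not be concave. Narayan et al.~\cite{NPV19} study prices with three or more buyers.

For distinct items, Paes Leme et al.~\cite{PST12} proved that sequential first-price auctions have constant price of anarchy for unit-demand buyers; see~\cite{ST12,ST13} for incomplete information. They also showed that the inefficiency is unbounded for submodular buyers. Feldman et al.~\cite{FLS13} obtained linear inefficiency for gross substitutes, using two additive buyers and $\Theta(T)$ unit-demand buyers. In both constructions, strong buyers give up early items to protect a reward at the end of the auction, and we use that idea too. There, a buyer who breaks the arrangement is punished by a rival with almost the same values, while further buyers absorb the items. With two buyers the one who absorbs an item must also be the one who punishes, although he has almost no value for it. We know of no earlier determination of the price of anarchy for two submodular buyers and distinct items.

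Narayan et al.~\cite{NRV21} showed that a buyer of total value $B_1$ can secure $(\sqrt{B_1}-\sqrt{B_2})^2$ against an adversary with budget $B_2\le B_1$, by bidding a fixed fraction of her values. The same expression appears in Lemma~\ref{lem:block}, with a submodular valuation in place of the budget, and the proof of Theorem~\ref{thm:bayes} is a variant of their proportional bidding argument. Theorem~\ref{thm:folk} borrows from the theory of repeated games: end-game rewards~\cite{BK85}, small terminal fines~\cite{Mat00} and promised utilities~\cite{APS90}. In our case the rewards must be generated by submodular valuations, and the target must be the outcome that backwards induction selects.

\subsection{Overview of the Paper}

Section~\ref{sec:model} gives the model. Section~\ref{sec:greedy} extends greedy bidding to distinct items and shows what it guarantees. Section~\ref{sec:outcomes} constructs auctions in which it guarantees no more. Section~\ref{sec:equilibria} proves the structural theorem on no-overbidding equilibria. Section~\ref{sec:PoA} derives the price of anarchy bounds. The result on overbidding, in Section~\ref{sec:over}, depends only on Section~\ref{sec:model}.

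\section{Two-Buyer Sequential Auctions}\label{sec:model}

The items $M=\{1,\dots,T\}$ are sold in this order by second-price auctions with non-negative bids. Buyer $i\in\{1,2\}$ has a valuation $V_i:2^M\to\mathbb{R}$ with $V_i(\emptyset)=0$. The other buyer is denoted $-i$. We write $V_i(j|S)=V_i(S\cup\{j\})-V_i(S)$. All valuations are {\em monotone} and {\em submodular}: $V_i(j|S)$ is non-negative and non-increasing in $S$. The auction is {\em strictly increasing} if $V_i(j|S)>0$ for both buyers whenever $j\notin S$. Utility is value minus payments. Except in Section~\ref{sec:bayes}, the valuations are common knowledge. We write $a^+=\max\{a,0\}$.

\medskip
\noindent{\sc Example 1:}
There are two items, and buyer~1 is additive with value $6$ for each. If buyer~2 is additive with value $4$ for each, then buyer~1 wins both and the utilities are $(4,0)$. Suppose instead that buyer~2 has value $4$ for one item and no use for a second. Then buyer~1 earns $2$ in the last round if she won the first round, and $6$ if she lost it. So she bids $6+2-6=2$ in the first round. Buyer~2 bids $4$ and wins, and the utilities are $(6,2)$. Both buyers gain when buyer~2 is easier to satisfy.

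\subsection{An Extensive-Form Game}

A {\em node} $\x=(X_1,X_2)$ is a partition of the items sold so far. Its child $\x+\e_i$ is reached when buyer~$i$ wins the next item $j$. Her {\em incremental value} at $\x$ is $v_i(\x)=V_i(j|X_i)$. Her {\em forward utility} $u_i(\x)$ is her expected profit from $\x$ onwards, which is zero when all items are sold. Given the forward utilities at the two children, her {\em marginal value for winning} is
$$w_i(\x)\ =\ v_i(\x)+u_i(\x+\e_i)-u_i(\x+\e_{-i}).$$
The round is then an ordinary second-price auction with values $w_1(\x)$ and $w_2(\x)$, in which it is weakly dominant to bid
\begin{equation}\label{eq:bid-over}
b_i(\x)\ =\ w_i(\x)^+.
\end{equation}
Backwards induction gives a subgame perfect equilibrium, the one studied in~\cite{GS01,AV20}. Following~\cite{NPV19}, we call it the {\em focal equilibrium}.

\subsection{No-Overbidding}

Under {\em no-overbidding}, buyer~$i$ must bid in $[0,v_i(\x)]$ at every node $\x$. As in~\cite{ALV20}, the focal equilibrium then uses the permitted bid closest to the marginal value for winning:
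\begin{equation}\label{eq:bid-no}
b_i(\x)\ =\ \min\{v_i(\x),\,w_i(\x)^+\}.
\end{equation}
A buyer whose constraint binds strictly prefers winning at her bid to losing. So a tiny change in her opponent's bid can change her forward utility by a large amount. We exploit this in Section~\ref{sec:rewards}.

Our welfare guarantee will apply more widely, to every Nash equilibrium of the no-overbidding game. Such an equilibrium may use mixed strategies that depend on all past bids.

\subsection{Tie-Breaking and Efficiency}

A tie at $\x$ goes to buyer~1 with some probability, which may depend on $\x$, and to buyer~2 otherwise. All our results hold for every such rule.

An {\em allocation} is a partition $S=(S_1,S_2)$ of $M$. Its {\em social welfare} is $\wel(S)=V_1(S_1)+V_2(S_2)$, and $\opt$ is the largest social welfare. The {\em efficiency} of an equilibrium is its expected social welfare divided by $\opt$. The {\em price of anarchy} is the infimum of the efficiency over the auctions and equilibria under consideration.

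\section{Greedy Bidding Strategies}\label{sec:greedy}

With identical items, a greedy buyer concedes the early rounds, so that her opponent's incremental values fall, and then buys what remains~\cite{ALV20}. With distinct items she must decide which items to concede. The {\em greedy strategy with target $A\subseteq M$} bids the incremental value on the items of $A$ and zero on all others.

The {\em greedy utility} $\mu_i$ is the largest value, over all paths from the root to a terminal node, of
\begin{equation}\label{eq:mu}
\sum_{\x:\ \text{buyer $i$ wins at $\x$ on the path}}\big(v_i(\x)-v_{-i}(\x)\big)^+.
\end{equation}
This measures what buyer~$i$ can earn from an opponent who always bids his incremental value.

Two simple facts hold in every play of the auction. Let $\beta_j$ denote the bid of buyer~$-i$ on item~$j$.

\begin{lemma}\label{lem:sum}
Suppose buyer~$-i$ does not overbid, and he wins every item $j\in Z$ with $\beta_j>0$. Then $\sum_{j\in Z}\beta_j\le V_{-i}(Z)$.
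\end{lemma}
\begin{proof}
Let $Z'=\{j\in Z:\beta_j>0\}$. When $j\in Z'$ is sold, buyer~$-i$ holds all earlier items of $Z'$. By submodularity, $\beta_j\le V_{-i}(j\,|\,Z'\cap\{1,\dots,j-1\})$. These bounds sum to $V_{-i}(Z')\le V_{-i}(Z)$.
\end{proof}

\begin{lemma}\label{lem:target}
The greedy strategy with target $A$ gives buyer~$i$ utility at least $V_i(A)-\sum_{j\in A}\beta_j$.
\end{lemma}
\begin{proof}
Let $X$ be the set she wins. She pays $\beta_j$ for each $j\in X\cap A$ and nothing for the rest of $X$. For $j\in A\setminus X$ she bid at least $V_i(j|X)$ and lost, so $V_i(j|X)\le\beta_j$. Hence $V_i(A)\le V_i(X)+\sum_{j\in A\setminus X}\beta_j$, and the bound follows.
\end{proof}

\subsection{Random Targets}

If the target is random, the opponent cannot tell which items are being conceded. A high bid then often wins, and by Lemma~\ref{lem:sum} he cannot win with many high bids on a set that is worth little to him.

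\begin{lemma}\label{lem:guarantee}
Fix $\tau\in(0,1)$ and an allocation $S$. Each buyer $i$ has a randomised greedy strategy that earns in expectation at least $G_i$ against every no-overbidding strategy, where
$$G_1+G_2\ =\ (1-\tau)\cdot\opt-\Big((1-\tau)^2+\frac{1-\tau}{\tau}\Big)\cdot\wel(S).$$
\end{lemma}

Let $O$ be an optimal allocation, and let $C_i=S_i\cap O_i$ be the items that $S$ correctly gives to buyer~$i$. Let $H_i$ be buyer~$i$'s expected value for a random subset of $C_{-i}$ that keeps each item independently with probability $1-\tau$. We describe the strategy of buyer~1; that of buyer~2 is symmetric. She draws independent uniform variables $\xi_j\in[0,1]$ and uses the target
$$A\ =\ \{j\in S_2:\xi_j<1-\tau\}\ \cup\ \{j\in C_1:\xi_j<\tau(1-\tau)\}.$$
We bound its cost and its value in two claims.

\begin{claim}\label{cl:cost}
$\E\sum_{j\in A}\beta_j\ \le\ \frac{1-\tau}{\tau}\,V_2(S_2)+\tau H_2$.
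\end{claim}
\begin{proof}
Play before round $j$ does not depend on $\xi_j$, so $\beta_j$ is independent of $\xi_j$. Buyer~1 bids zero outside $A$, so Lemma~\ref{lem:sum} applies to every set disjoint from $A$. Therefore
$$\E\sum_{j\in A\cap S_2}\beta_j\ =\ \frac{1-\tau}{\tau}\,\E\sum_{j\in S_2\setminus A}\beta_j\ \le\ \frac{1-\tau}{\tau}\,V_2(S_2).$$
The set $Z=\{j\in C_1:\xi_j\ge\tau\}$ is disjoint from $A$, and it contains each item of $C_1$ independently with probability $1-\tau$. Hence
\[\E\sum_{j\in A\cap C_1}\beta_j\ =\ \tau\,\E\sum_{j\in Z}\beta_j\ \le\ \tau\,\E\, V_2(Z)\ =\ \tau H_2.\qedhere\]
\end{proof}

\begin{claim}\label{cl:value}
$\E\, V_1(A)\ \ge\ (1-\tau)V_1(O_1)-(1-\tau)^2V_1(S_1)+\tau H_1$.
\end{claim}
\begin{proof}
Condition on $B=A\cap C_2$, and let $F(X)=V_1(X\cup B)$. Put $P=O_1\cap S_2$, so that $O_1=P\cup C_1$. List $O_1$ with the items of $P$ first. By submodularity, each item of $A\cap O_1$ contributes to $F(A\cap O_1)$ at least its marginal with respect to all items before it in the list. Thus
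\begin{align*}
\E[V_1(A)\,|\,B]\ &\ge\ F(\emptyset)+(1-\tau)\big(F(P)-F(\emptyset)\big)+\tau(1-\tau)\big(F(O_1)-F(P)\big)\\
&=\ \tau F(\emptyset)+(1-\tau)F(O_1)-(1-\tau)^2\big(F(O_1)-F(P)\big).
\end{align*}
Now $F(O_1)\ge V_1(O_1)$ and $F(O_1)-F(P)\le V_1(C_1)\le V_1(S_1)$. Finally, $\E\,F(\emptyset)=H_1$.
\end{proof}

\begin{proof}[Proof (of Lemma~\ref{lem:guarantee})]
By Lemma~\ref{lem:target} and the two claims, buyer~$i$ earns at least
$$G_i\ =\ (1-\tau)V_i(O_i)-(1-\tau)^2V_i(S_i)-\frac{1-\tau}{\tau}V_{-i}(S_{-i})+\tau(H_i-H_{-i}).$$
The last terms cancel when we add $G_1$ and $G_2$.
\end{proof}

\section{Greedy Bidding Outcomes}\label{sec:outcomes}

We next show that greedy bidding can be as weak as Lemma~\ref{lem:guarantee} allows.

\begin{theorem}\label{thm:instance}
For every $\epsilon>0$ there is a strictly increasing auction with an allocation $S$ such that $V_i(S_i)\ge\mu_i$ for both buyers and $\wel(S)\le(1/\rho+\epsilon)\cdot\opt$.
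\end{theorem}

In this section $\tau\simeq0.531$ is the minimiser in~(\ref{eq:rho}). It satisfies
\begin{equation}\label{eq:foc}
\frac{1}{(1-\tau)^2}\ =\ 1+\frac1{\tau^2}.
\end{equation}
With $\lambda=1/(1-\tau)$ this reads $\lambda(\lambda-1)=1+\sqrt2$, which gives the closed form in~(\ref{eq:rho}). Set $\gamma=\tau^3\simeq0.150$ and $W=1/\tau^2-2\tau\simeq2.484$.

\begin{claim}\label{cl:constants}
We have $\rho=W+2$. Moreover, $Wp+\frac{1-\gamma}{p}+2\sqrt{\gamma p}\ \ge\ W+1$ for all $p>0$.
\end{claim}
\begin{proof}
By~(\ref{eq:foc}), $1/(1-\tau)=1-\tau+1/\tau^2-1/\tau$. Substituting in~(\ref{eq:rho}) gives $\rho=W+2$. The left side of the inequality is convex in $\ln p$. Its derivative with respect to $\ln p$ at $p=\tau$ is $W\tau-(1-\tau^3)/\tau+\tau^2=0$. So its minimum is its value at $\tau$, namely $2/\tau-\tau^2$. By~(\ref{eq:foc}) again,
\[W+1-\Big(\frac2\tau-\tau^2\Big)\ =\ \frac{(1-\tau)^2}{\tau^2}+(1-\tau)^2-1\ =\ 0.\qedhere\]
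\end{proof}

\subsection{Evolution of Prices in a Block}

We need a valuation of small total value whose incremental values are hard to keep low. A {\em block} consists of $L\ge4$ consecutive items, which we number $1,\dots,L$. Let $\theta=1/\sqrt L$. For $K\in\{\gamma,1-\gamma\}$ define
$$h_K(X)\ =\ \frac KL\sum_{t=1}^L\Big(1-(1-\theta)^{|X\cap\{t,\dots,L\}|}\Big).$$
One may think of a need of size $K/L$ arising in each round, and of each item won as meeting a fraction $\theta$ of all unmet needs. Each summand is a concave increasing function of a cardinality, so $h_K$ is monotone and submodular. The whole block has value between $K(1-\theta)$ and $K$.

The incremental value of item $j$ under $h_K$ is $z_j/L$, where $z_1=\theta K$ and
\begin{equation}\label{eq:z}
z_{j+1}\ =\ \begin{cases} z_j+\theta K&\text{if the buyer with valuation $h_K$ loses item $j$,}\\ z_j+\theta(K-z_j)&\text{if he wins it.}\end{cases}
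\end{equation}
If he wins every item then $z_j\le K$ throughout. The next lemma bounds the profit of an opponent who has value $\omega/L$ per item and faces these prices, capped at $c/L$. Constants in $O(\theta)$ are absolute.

\begin{lemma}\label{lem:block}
Let $K\le\omega\le W+1$ and $c>0$. If the buyer with valuation $h_K$ loses exactly the items of $A$, then
$$\frac1L\sum_{j\in A}\big(\omega-\min\{c,z_j\}\big)\ \le\ g+O(\theta),\qquad\text{where } g=\max\big\{\omega-c,\ (\sqrt\omega-\sqrt K)^2\big\}.$$
\end{lemma}
\begin{proof}
Let $\Psi(z)=(\omega-g-z)^+/K$ and $\Phi(z)=K\Psi(z)^2/2$, so that $\Phi'=-\Psi$. Then
$$\Phi(z_j)-\Phi(z_{j+1})\ \ge\ \Psi(z_j)\,(z_{j+1}-z_j)-O(\theta^2).$$
Indeed, if $z_j\le2\omega$ then the step has size $O(\theta)$ and $\Psi$ is Lipschitz. If $z_j>2\omega$ then $\Phi$ and $\Psi$ vanish at both points. Write $\Delta_j=(\Phi(z_j)-\Phi(z_{j+1}))/\theta$. For $j\in A$, by~(\ref{eq:z}),
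$$\omega-\min\{c,z_j\}\ \le\ g+K\Psi(z_j)\ \le\ g+\Delta_j+O(\theta).$$

For $j\notin A$ we use the inequality $(z-K)\Psi(z)\le g$. It is trivial unless $K<z<\omega-g$. In that case the left side is at most $(\omega-g-K)^2/(4K)$, and $0<\omega-g-K\le2\sqrt{gK}$ because $\sqrt\omega\le\sqrt g+\sqrt K$. Consequently, by~(\ref{eq:z}),
$$0\ \le\ g+(K-z_j)\Psi(z_j)\ \le\ g+\Delta_j+O(\theta).$$
Sum over all $j$ and divide by $L$. The terms $\Delta_j$ contribute at most $\Phi(z_1)/(\theta L)=O(\theta)$.
\end{proof}

To impose a cap we use the convolution of a submodular function with an additive one (see~\cite{Lov83}).

\begin{claim}\label{cl:cap}
Let $h$ be monotone and submodular, and let $c$ be additive and non-negative. Then $\hat h(X)=\min_{Z\subseteq X}\{h(Z)+c(X\setminus Z)\}$ is submodular, and for $j\notin X$,
$$\min\{c(j),\,h(j|X)\}\ \le\ \hat h(j|X)\ \le\ c(j).$$
\end{claim}
\begin{proof}
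Let $Z$ and $Z'$ attain the minima for $X$ and $X'$. Using $Z\cup Z'$ for $X\cup X'$ and $Z\cap Z'$ for $X\cap X'$ proves submodularity. The upper bound is immediate. For the lower bound let $Z$ attain the minimum for $X\cup\{j\}$. If $j\notin Z$ then $\hat h(j|X)\ge c(j)$. Otherwise $\hat h(j|X)\ge h(j\,|\,Z\setminus\{j\})\ge h(j|X)$.
\end{proof}

\subsection{An Auction with Small Greedy Utilities}

A {\em half} consists of $2n$ blocks, sold in the order $P_1,Q_1,\dots,P_n,Q_n$. It has a {\em strong} buyer (she) and a {\em weak} buyer (he).

If the strong buyer holds a fraction $p_k$ of $P_k$ and a fraction $q_k$ of $Q_k$, her value is
$$\sum_{k=1}^n\big((W+1)\,p_k+q_k\,(1-p_{k+1})\big),\qquad\text{where } p_{n+1}=0.$$
This is monotone and submodular. When an item is sold, her incremental value for it is $1/L$ in $Q_k$ and $(W+1-q_{k-1})/L\ge W/L$ in $P_k$, where $q_0=0$.

The weak buyer's valuation is a sum over the pairs $(P_k,Q_k)$. On one pair it is the function $\hat h$ of Claim~\ref{cl:cap}, where
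$$h(X)\ =\ h_\gamma(X\cap Q_k)+\min\big\{1-\gamma,\ h_{1-\gamma}(X\cap P_k)+|X\cap Q_k|\big\},$$
and the cap $c(j)$ is $W/L$ on $P_k$ and $1/L$ on $Q_k$. The function $h$ is monotone and submodular, since truncation at a constant preserves these properties. By Claim~\ref{cl:cap}, his incremental value never exceeds hers. It is at least $\min\{W,z_j\}/L$ in $P_k$, with $K=1-\gamma$. It is at least $\min\{1,z_j\}/L$ in $Q_k$, with $K=\gamma$.

\begin{claim}\label{cl:weak}
$1-\theta\ \le\ \hat h(Q_k)\ \le\ \hat h(P_k\cup Q_k)\ \le\ 1$.
\end{claim}
\begin{proof}
The last inequality holds as $\hat h\le h\le1$. In the minimum defining $\hat h(Q_k)$, the set $Z=\emptyset$ gives $1$. Any other $Z$ gives $1-\gamma+h_\gamma(Z)+|Q_k\setminus Z|/L$. When all of $Q_k$ is won, every incremental value under $h_\gamma$ is at most $1/L$. So submodularity gives $h_\gamma(Z)+|Q_k\setminus Z|/L\ge h_\gamma(Q_k)\ge\gamma(1-\theta)$.
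\end{proof}

\begin{claim}\label{cl:strong}
In a half, the weak buyer has greedy utility zero, and the strong buyer has greedy utility at most $(n+1)(1+O(\theta))$.
\end{claim}
\begin{proof}
The first statement holds because his incremental value never exceeds hers. For the second, fix a path. We show that $Q_k$ and $P_{k+1}$ together contribute at most $1+O(\theta)$ to~(\ref{eq:mu}). Let $q=q_k$, and let $d$ be the sum of his incremental values over the items she wins in $Q_k$. Then $Q_k$ contributes $q-d$. Put $\omega=W+1-q$. By Lemma~\ref{lem:block} with cap $W$, the block $P_{k+1}$ contributes at most
$$\max\big\{1-q,\ (\sqrt\omega-\sqrt{1-\gamma})^2\big\}+O(\theta).$$
If the first term is the larger, we are done.

Otherwise let $p=\sqrt{(1-\gamma)/\omega}$, which lies in $[\gamma,1]$. The second term equals $(1-p)(\omega-(1-\gamma)/p)$. Lemma~\ref{lem:block}, applied to $Q_k$ with value $p$ and cap $1$, gives $pq-d\le(\sqrt p-\sqrt\gamma)^2+O(\theta)$. Up to $O(\theta)$, the two blocks therefore contribute at most
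\begin{align*}
pq-d+(1-p)\Big(W+1-\frac{1-\gamma}{p}\Big)\ &\le\ (\sqrt p-\sqrt\gamma)^2+(1-p)\Big(W+1-\frac{1-\gamma}{p}\Big)\\
&=\ W+2-\Big(Wp+\frac{1-\gamma}{p}+2\sqrt{\gamma p}\Big)\ \le\ 1.
\end{align*}
The last step is Claim~\ref{cl:constants}. The same calculation with $q=d=0$ covers $P_1$, and $Q_n$ contributes at most~$1$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:instance})]
Sell two halves, with buyer~1 strong in the first and buyer~2 strong in the second, and add the valuations. Then add $\epsilon/(2L)$ per item to both valuations. This makes the auction strictly increasing and leaves~(\ref{eq:mu}) unchanged.

Let $S$ give each buyer the half in which that buyer is weak. By Claim~\ref{cl:weak},
$$n(1-\theta+\epsilon)\ \le\ V_i(S_i)\ \le\ n(1+\epsilon).$$
By Claim~\ref{cl:strong}, $V_i(S_i)\ge\mu_i$ once $n$ and $L$ are large. On the other hand, giving each $P_k$ to the strong buyer and each $Q_k$ to the weak buyer shows that $\opt\ge2n(W+2-\theta)=2n(\rho-\theta)$. So $\wel(S)/\opt\le(1+\epsilon)/(\rho-\theta)$, which is at most $1/\rho+\epsilon$ for large $L$.
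\end{proof}

\section{No-Overbidding Equilibria with Prescribed Outcomes}\label{sec:equilibria}

It remains to turn the allocation of Theorem~\ref{thm:instance} into an equilibrium outcome. We cannot choose convenient threats, because~(\ref{eq:bid-no}) dictates every bid in the focal equilibrium. Instead we perturb the auction so that these bids supply the threats. Throughout this section there is no overbidding. The {\em $N$-fold repetition} of an auction sells $N$ copies of its items, one copy after another, with valuations added across copies.

\begin{theorem}\label{thm:folk}
Take a strictly increasing auction and an allocation $S$ with $V_i(S_i)\ge\mu_i$ for both buyers. One can append items to its $N$-fold repetition so that:
\begin{enumerate}
\item[(a)] the extended valuations are monotone and submodular, and are unchanged on the $N$ copies;
\item[(b)] the appended items add $O(\sqrt N)$ to the value of any bundle;
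\item[(c)] for every tie-breaking rule, the focal equilibrium allocates every copy according to $S$.
\end{enumerate}
The implicit constant depends only on the original auction.
\end{theorem}

\subsection{Rewards at the End of the Auction}\label{sec:rewards}

We first show that appended items can pay the buyers arbitrary functions of the earlier outcome. These functions need not be monotone, let alone submodular.

\begin{lemma}\label{lem:rewards}
Take a strictly increasing auction on $M$ and $\delta>0$. Let $\varphi_1,\varphi_2$ be functions of the allocation of $M$, each with values in an interval of length $R$. One can append items so that the valuations remain monotone and submodular, are unchanged on subsets of $M$, and gain at most $30R$ on any bundle from the new items. Moreover, there are constants $c_1,c_2$ such that, in the focal equilibrium,
$$|u_i(\x)-\varphi_i(\x)-c_i|\ \le\ \delta$$
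at every node $\x$ at which exactly the items of $M$ have been sold.
\end{lemma}
\begin{proof}
Let $X$ be buyer~1's share of $M$, and let $\psi(X)$ be any function with values in $\{0,1\}$. We build a gadget that pays buyer~2 an extra $\psi(X)$. Write $[\,\cdot\,]$ for an indicator. Every function of $X$ is a linear combination of the functions $[X\supseteq C]$ with $C\subseteq M$. So there are non-negative combinations $f$ and $f'$ of these functions with $f'-f=1-2\psi$.

Append four items $y,y',z,z'$, in this order, and let $[y]$ indicate that the buyer in question holds~$y$. For a small $\eta>0$, add to the two valuations
\begin{align*}
\text{buyer 1:}\quad&\big(5-\eta f(X)\big)[y]+\big(1-\eta f'(X)\big)[y']+2\,[y\text{ or }y']+6\,[z]+6\,[z'],\\
\text{buyer 2:}\quad&2\,[y']+4\min\big\{2,\ [y]+[z]+[z']\big\}.
\end{align*}
Minus the indicator of containing a fixed set is submodular, so the valuations remain submodular. They remain monotone for small $\eta$, because the auction on $M$ is strictly increasing. The added values are at most $20$ and $10$.

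Once $y$ is sold, the sale of $y'$ and the sale of $z,z'$ do not interact, and the latter is Example~1.
\begin{itemize}
\item If buyer~1 holds $y$, then buyer~2 wins $y'$ at price $1-\eta f'$, and $z,z'$ yield utilities $(4,0)$. The forward utilities are $(4,\ 1+\eta f')$.
\item If buyer~2 holds $y$, then buyer~1 wins $y'$ at price $2$, and $z,z'$ yield utilities $(6,2)$. The forward utilities are $(7-\eta f',\ 2)$.
\end{itemize}
Now consider $y$. Buyer~2 has $w_2=5-\eta f'$, so he bids his incremental value $4$. Buyer~1 has incremental value $7-\eta f$, and she bids
$$w_1\ =\ (7-\eta f)+4-(7-\eta f')\ =\ 4+\eta(1-2\psi).$$
If $\psi=0$ she wins, and the gadget yields $(7-\eta f,\ 1+\eta f')$. If $\psi=1$ he wins, and it yields $(7-\eta f',\ 2+\eta)$. No ties occur. In both cases the utilities tend to $(7,\ 1+\psi)$ as $\eta\to0$.

By considering its level sets, write $\varphi_2=\min\varphi_2+\sum_kr_k\psi_k$, where each $\psi_k$ has values in $\{0,1\}$, each $r_k>0$, and $\sum_kr_k\le R$. Append a gadget for each $\psi_k$, scaled by $r_k$. Do the same for $\varphi_1$ with the buyers exchanged. Given the allocation of $M$, the valuations are additive across gadgets. So each gadget is played as in isolation, and the utilities add. Taking $\eta$ small completes the proof.
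\end{proof}

\subsection{Balances}

Let $D=\max\{V_1(M),V_2(M)\}$ and $s_i=V_i(S_i)$ in the original auction, so that $\mu_i\le s_i\le D$. To define the rewards, we give each buyer a {\em balance} $\sigma_i$. It starts at zero and is updated after each copy. Buyer~$i$ is {\em in credit} if $\sigma_i\ge0$. The balances at the start of a copy determine its type.
\begin{itemize}
\item The copy is {\em competitive} if neither buyer is in credit. Then $\sigma_i$ changes by $s_i$ minus the sum~(\ref{eq:mu}) along the path taken through this copy.
\item Otherwise the copy is {\em collusive}, and has a prescribed allocation $Y$. If both buyers are in credit then $Y=S$. If only one is, then $Y$ gives that buyer all the items. If the outcome is $Y$, each $\sigma_i$ changes by $s_i-V_i(Y_i)$. After any other outcome, each buyer in credit is fined $3D\sqrt N$, and a buyer not in credit is fined $3D$.
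\end{itemize}

\begin{claim}\label{cl:balance}
On every path, $-O(\sqrt N)\le\sigma_i\le D$ at all times.
\end{claim}
\begin{proof}
The balance of a buyer in credit does not increase, and no balance increases by more than $D$ in one copy. So $\sigma_i\le D$. After a fine of $3D\sqrt N$, a buyer therefore needs at least $3\sqrt N-1\ge2\sqrt N$ copies to return to credit. Hence each buyer receives that fine at most $1+\sqrt N/2$ times.

A buyer who starts a copy in credit ends it with balance at least $-3D\sqrt N$. Because $\mu_i\le s_i$, the balance of a buyer not in credit falls only through a fine of $3D$. This happens only when the other buyer is fined $3D\sqrt N$. Thus $\sigma_i\ge-3D\sqrt N-3D(1+\sqrt N/2)$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:folk})]
Let the original auction have $T$ items. Apply Lemma~\ref{lem:rewards} to the $N$-fold repetition, with $\varphi_i$ the final balance of buyer~$i$ and $\delta=3^{-TN}D/3$. Claim~\ref{cl:balance} gives (a) and (b). The constants $c_i$ do not affect any bid, so we subtract them from the forward utilities.

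We prove by induction on $k$ that, when $k$ copies remain, buyer~$i$'s forward utility is within $3^{Tk}\delta$ of $\sigma_i+ks_i$. We also show that every collusive copy is allocated as prescribed. The case $k=0$ is Lemma~\ref{lem:rewards}. Let $k\ge1$, and let $\sigma$ be the balances at the start of the current copy.

Suppose first that the copy is competitive. For a node $\x$ in this copy, let $U_i(\x)$ be $\sigma_i+ks_i$ minus the part of the sum~(\ref{eq:mu}) accumulated in this copy before $\x$. At the end of the copy, $U_i$ is within $3^{T(k-1)}\delta$ of $u_i$ by induction. Take a node $\x$ such that $|u_i-U_i|\le\zeta$ at both children and for both buyers. Let $p=\min\{v_1(\x),v_2(\x)\}$. Then
$$U_i(\x+\e_{-i})\ =\ U_i(\x)\ =\ v_i(\x)-p+U_i(\x+\e_i).$$
So each $w_i(\x)$ is within $2\zeta$ of $p$. Since $p\in[0,v_i(\x)]$, so is each bid. Whoever wins, $u_i(\x)$ is therefore within $3\zeta$ of $U_i(\x)$. Applying this $T$ times gives the required bound.

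Suppose next that the copy is collusive. Write $B_i=\sigma_i+(k-1)s_i$. The error at the end of the copy is at most $D/3$. So the forward utility there is at least $B_i-4D/3$ if the outcome is $Y$, and at most $B_i-8D/3$ otherwise. We work backwards along the path that leads to $Y$, and show that each item goes to its prescribed winner at price zero. Take a node on this path, and assume that this holds at all later nodes on it. If the current item goes as prescribed, buyer~$i$'s forward utility at the child is at least $B_i-4D/3$. If it does not, then her value for the current item, should she win it, plus her forward utility at the child is at most $D+B_i-8D/3$. This is because prices are non-negative and the whole copy is worth at most $D$. As $5D/3>4D/3$, the prescribed loser has $w_i<0$ and bids zero. The prescribed winner has $w_i>v_i>0$ and bids $v_i$. So the copy is allocated according to $Y$ at price zero. At its start, the forward utility is within $3^{T(k-1)}\delta$ of
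$$V_i(Y_i)+\big(\sigma_i+s_i-V_i(Y_i)\big)+(k-1)s_i\ =\ \sigma_i+ks_i.$$
This completes the induction.

Both balances start at zero, and they stay at zero while $S$ is played. So on the equilibrium path every copy is collusive with $Y=S$, which is (c).
\end{proof}

\section{The Price of Anarchy}\label{sec:PoA}

We begin with the auction in which overbidding is permitted. We then treat no-overbidding, first with complete and then with incomplete information.

\subsection{Equilibria with Overbidding}\label{sec:over}

A buyer has an {\em assignment} (or {\em OXS}) valuation if she has a set of slots, with a non-negative weight for placing each item in each slot, and she values a bundle at its heaviest placement into distinct slots. Such valuations satisfy gross substitutes and are submodular~\cite{LLN06}.

\begin{theorem}\label{thm:over}
Suppose overbidding is permitted. The focal equilibrium of every two-buyer auction with $T$ items has efficiency at least $1/(2T)$. There are auctions with two assignment valuations in which it has efficiency at most $(18+o(1))/T$, for every tie-breaking rule.
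\end{theorem}

In our example each item that matters is valuable to only one buyer, its owner. Yet neither buyer ever wins an item that she owns. Doing so would start a contest for a final reward, which goes to the last buyer to win an owned item. In that contest a buyer bids heavily on the other's items, although he has almost no value for them.

Let $n$ be even. The first items are the {\em main items} $1,\dots,n+1$. Buyer~1 {\em owns} the odd ones and buyer~2 the even ones. Item $t\le n$ has weight $t$, and item $n+1$ has weight $1$. Two groups $Z_1$ and $Z_2$ of $n+3$ items follow, so $T=3n+7$. Other values of $T$ are handled by appending worthless items.

The {\em links} of buyer~$i$ are the main items owned by buyer~$-i$ and the first $n+2$ items of $Z_i$. Her {\em plugs} are the main items she owns and the last item of $Z_i$. She has one slot for each of her links. A link fits its own slot and the slot of her previous link, if there is one. A plug fits only the slot of her latest link before it, if there is one. Let $\nu_i(X)$ be the largest number of items of $X$ that fit into distinct slots. Set
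$$V_i(X)\ =\ \nu_i(X)\ +\ |X\cap Z_{-i}|\ +\ \big(\text{total weight of the items in $X$ that buyer $i$ owns}\big).$$
This is an assignment valuation. Indeed, give each item a private slot, weighted by its contribution to the last two terms, and give it that weight plus one in each slot that it fits.

Call buyer~$i$ {\em open} at a node if some largest placement of her items leaves empty the slot of her latest link to have been sold. Otherwise she is {\em closed}. Initially both buyers are closed.

\begin{claim}\label{cl:slots}
A link increases $\nu_i$ by one. Winning it leaves buyer~$i$'s status unchanged, and losing it makes her open. A plug increases $\nu_i$ by one if she is open, and by zero if she is closed. Winning it makes her closed, and losing it leaves her status unchanged.
\end{claim}
\begin{proof}
A link brings a new slot that no earlier item fits. If she loses the link, that slot is empty. If she wins it, $\nu_i$ grows by one. A largest placement can then leave the new slot empty exactly when the link can use the previous slot, that is, when she was open.

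A plug fits only the latest slot, so it increases $\nu_i$ exactly when she is open. After she wins it, a placement that leaves this slot empty omits the plug, and so is not largest. Losing it changes nothing.
\end{proof}

While the main items are sold there are thus three {\em states}. In state $0$, nobody has won an owned item, and both buyers are closed. In state $i\in\{1,2\}$, buyer~$i$ was the last to win an owned item; she is closed and buyer~$-i$ is open.

The groups $Z_i$ convert being closed into a large reward. They use the effect seen in Example~2 of~\cite{ALV20}, where the hope of a cheap last item lowers a buyer's bids on all earlier items.

\begin{claim}\label{cl:amplify}
If buyer~$i$ is open when $Z_i$ begins, neither buyer profits from $Z_i$. If she is closed, she earns $n+2$ and buyer~$-i$ earns $1$, with every item going to a buyer of incremental value $1$.
\end{claim}
\begin{proof}
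The outcome of $Z_1$ does not affect the incremental values on $Z_2$, so we may treat each group alone. We show that, with $r$ links left, buyers $i$ and $-i$ earn $(0,0)$ if buyer~$i$ is open and $(r,1)$ if she is closed. For $r=0$, buyer~$-i$ bids $1$ on the plug, while buyer~$i$ bids $1$ if open and $0$ if closed.

Let $r\ge1$. If she is open then she stays open, so both buyers bid $1$ and earn nothing. If she is closed, she bids $1+(r-1)=r$ and he bids $1+0-1=0$. She wins at price zero and stays closed.
\end{proof}

After the main items, the forward utilities are therefore $(n+3,n+3)$ in state $0$, $(n+2,1)$ in state~$1$ and $(1,n+2)$ in state~$2$.

\begin{claim}\label{cl:war}
Write $\tilde u_1=u_1-2$ and $\tilde u_2=u_2-1$. Just before the sale of a main item $t$ with owner $i$:
\begin{enumerate}
\item[(a)] in state $i$, $\tilde u_i=t-1$ and $\tilde u_{-i}=0$;
\item[(b)] in state $-i$, $\tilde u_i=\tilde u_{-i}=0$;
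\item[(c)] in state $0$, $\tilde u_i,\tilde u_{-i}\ge n+1$, and buyer~$-i$ wins the item at price zero.
\end{enumerate}
\end{claim}
\begin{proof}
Buyer~$-i$ has incremental value $1$. That of buyer~$i$ is the weight of the item, plus one in state~$-i$. If she wins, the state becomes $i$. If she loses, it is unchanged.

We use backwards induction, starting with $t=n+1$ and $i=1$. In state $1$ both buyers bid $1$, and $(u_1,u_2)=(n+2,1)$. In state $2$ the bids are $n+3$ and $n+2$, so $(u_1,u_2)=(2,1)$. In state $0$ the bids are $0$ and $n+3$, so $(u_1,u_2)=(n+3,n+4)$. These agree with the claim.

Now let $t\le n$. Item $t+1$ is owned by buyer~$-i$. So after item $t$, the pair $(\tilde u_i,\tilde u_{-i})$ is $(0,0)$ in state $i$ and $(0,t)$ in state $-i$. In state $0$ both entries are at least $n+1$.
\begin{enumerate}
\item[(a)] In state $i$ the winner does not affect the next state. The bids are $t$ and $1$, and buyer~$i$ earns $t-1$.
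\item[(b)] In state $-i$ we have $w_i=(t+1)+0-0$ and $w_{-i}=1+t-0$. Both buyers bid $t+1$. Whoever wins, $\tilde u_i=\tilde u_{-i}=0$.
\item[(c)] In state $0$ we have $w_i\le t-(n+1)<0$ and $w_{-i}\ge n+2$. So buyer~$-i$ wins at price zero, and both forward utilities are at least their values after the sale.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:over})]
By Claim~\ref{cl:war}, the equilibrium path stays in state $0$ through all the main items. Together with Claim~\ref{cl:amplify}, this shows that every item goes to a buyer of incremental value $1$. So the social welfare is $T=3n+7$. Giving the main items to their owners shows that $\opt\ge n(n+1)/2$. The efficiency is at most $(18+o(1))/T$.

For the general bound we use the single-item deviation argument of~\cite{PST12,FLS13}. Let $p(\x)$ be the price at a node $\x$. Forward utilities are non-negative, since a buyer can always bid zero. If buyer~$i$ wins at $\x$, she earns $v_i(\x)-p(\x)+u_i(\x+\e_i)$. If she loses then $p(\x)=b_i(\x)\ge w_i(\x)$, so she earns at least as much. Hence $v_i(\x)\le u_i(\x)+p(\x)$. Let $\x=(X_1,X_2)$ be the random node of the equilibrium path at which item $j$ is sold. Then
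$$V_i(\{j\})\ \le\ V_i(X_i)+v_i(\x)\ \le\ \big(V_i(X_i)+u_i(\x)\big)+p(\x).$$
In expectation, the bracket is at most buyer~$i$'s final value and $p(\x)$ is at most the revenue. Each is at most the expected welfare. Since $\opt\le\sum_j\max_iV_i(\{j\})$, the efficiency is at least $1/(2T)$.
\end{proof}

\subsection{Equilibria with No-Overbidding}

In the example above, the threat in state $-i$ is a bid of $t+1$ for an item worth $1$. Once such bids are excluded, the efficiency is bounded below by a constant.

\begin{theorem}\label{thm:lower}
For two buyers with monotone submodular valuations, every Nash equilibrium of the no-overbidding game has efficiency at least $1/\rho$.
\end{theorem}
\begin{proof}
Let $\overline{\wel}$ be the expected welfare of the equilibrium, and choose an allocation $S$ with $\wel(S)\le\overline{\wel}$. Greedy strategies do not overbid, so each buyer may deviate to the strategy of Lemma~\ref{lem:guarantee}. Her equilibrium utility is thus at least $G_i$. Prices are non-negative, so the two utilities sum to at most $\overline{\wel}$. Therefore
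$$\overline{\wel}\ \ge\ (1-\tau)\cdot\opt-\Big((1-\tau)^2+\frac{1-\tau}{\tau}\Big)\cdot\overline{\wel}.$$
Rearranging gives $\opt\le\big(\frac1{1-\tau}+1-\tau+\frac1\tau\big)\cdot\overline{\wel}$ for every $\tau\in(0,1)$.
\end{proof}

The bound cannot be improved by restricting attention to the focal equilibrium.

\begin{theorem}\label{thm:upper}
For every $\epsilon>0$ there is a two-buyer auction with monotone submodular valuations whose focal no-overbidding equilibrium has efficiency at most $1/\rho+\epsilon$, for every tie-breaking rule. Hence the price of anarchy with no-overbidding is exactly $1/\rho$, both for focal equilibria and for Nash equilibria.
\end{theorem}
\begin{proof}
Take the auction and allocation $S$ of Theorem~\ref{thm:instance}, with $\epsilon/2$ in place of $\epsilon$, and apply Theorem~\ref{thm:folk}. The resulting auction has optimal welfare at least $N\cdot\opt$. Its focal equilibrium has welfare at most $N\cdot\wel(S)+O(\sqrt N)$. Now take $N$ large.
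\end{proof}

Theorem~\ref{thm:lower} does need the restriction to two buyers, as a threat in the style of~\cite{PST12} shows.

\medskip
\noindent{\sc Example 2:}
Three additive buyers have values $1$, $1$ and $\epsilon$ for every item. Buyer~3 bids $\epsilon$ on each of the first $T-2$ items, buyer~1 bids $1$ on item $T-1$, and buyer~2 bids $1$ on item $T$. All other bids are zero. After any deviation, all buyers bid their values. Buyers~1 and~2 each earn $1$, which no deviation improves, and buyer~3 cannot gain either. This no-overbidding Nash equilibrium has efficiency at most $\epsilon+2/T$.

\subsection{Incomplete Information}\label{sec:bayes}

Finally, let $(V_1,V_2)$ be drawn from any joint distribution on pairs of monotone submodular valuations. Each buyer knows her own valuation and the items she has won. Any further information about past rounds may be disclosed. The strategy of Lemma~\ref{lem:guarantee} is no longer available, since it depends on both valuations, but a simpler one loses little.

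\begin{theorem}\label{thm:bayes}
In a two-buyer sequential first-price or second-price auction with no-overbidding, every Bayes--Nash equilibrium has expected welfare at least $\frac15\,\E[\opt]$.
\end{theorem}
\begin{proof}
Suppose buyer~$i$ bids half her incremental value in every round, and wins the set $X$. Her payments are at most $V_i(X)/2$, so her utility $U$ is at least $V_i(X)/2$. Take any $Z\subseteq M$. Buyer~$-i$ won each $j\in Z\setminus X$ with a bid $\beta_j\ge V_i(j|X)/2$. By Lemma~\ref{lem:sum},
$$V_i(Z)\ \le\ V_i(X)+2\sum_{j\in Z\setminus X}\beta_j\ \le\ 2U+2V_{-i}(Z).$$
So this deviation earns at least $\max_Z\{V_i(Z)/2-V_{-i}(Z)\}$, for every pair of valuations and every play of her opponent.

Let $S$ be the random equilibrium allocation. Buyer~$i$'s expected equilibrium utility is at least the expectation of that maximum, and hence at least $\E[V_i(S_{-i})/2-V_{-i}(S_{-i})]$. The two utilities sum to at most $\E[\wel(S)]$. Therefore $\E[V_1(S_2)+V_2(S_1)]\le4\,\E[\wel(S)]$. By submodularity,
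\[\E[\opt]\ \le\ \E[V_1(M)+V_2(M)]\ \le\ \E[\wel(S)]+\E[V_1(S_2)+V_2(S_1)]\ \le\ 5\,\E[\wel(S)].\qedhere\]
\end{proof}

Complete information is a special case of this setting. So, for second-price auctions with no-overbidding, the price of anarchy under incomplete information lies between $0.2$ and $1/\rho\simeq0.223$. We leave its exact value open.

\end{document}
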